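\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\A}{\mathbf{A}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Qb}{\overline{\mathbf{Q}}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\hh}{\widehat{h}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\ord}{ord}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Common periodic points by determinants]{Common periodic points in families of
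regular plane automorphisms: a proof by determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abboud and Zhang proved that two one-parameter families of regular plane polynomial
automorphisms over a number field, one of them dissipative, have a uniformly bounded
number of common periodic points, except at parameters where they share an iterate. We
give a short proof of this theorem, including its versions for more general Jacobians
and for points of small height. The uniformity comes from estimating the minors of one
explicit matrix. We use no adelic line bundles, no equidistribution of small points and
no Berkovich spaces.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
A polynomial automorphism $f$ of $\A^2$ of degree at least $2$ has a single point of
indeterminacy $p_+$ in $\PP^2$. It is \emph{regular} when $p_+$ differs from the
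corresponding point $p_-$ of $f^{-1}$. Up to conjugacy, these are the compositions of
H\'enon maps \cite{FM}.

Let $K\subset\C$ be a number field and $B$ a geometrically irreducible curve over $K$.
By a \emph{family} we mean a map $f\colon B\times\A^2\to B\times\A^2$ over $B$, defined
over $K$, whose fibres $f_b$ are regular automorphisms. It is \emph{dissipative} if
$|\Jac f_b|<1$ for all $b\in B(\Qb)$. Two automorphisms, or two families, \emph{share an
iterate} if $f^N=g^M$ for some nonzero integers $N,M$. Otherwise they are
\emph{independent}.

The purpose of this note is to give a simpler proof of the following two theorems of
Abboud and Zhang \cite{AZ}.

\begin{bigthm}\label{thmA}
Let $f$ and $g$ be families over $B$, with $f$ dissipative. There are positive integers
$D$ and $N$ such that every $b\in B(\C)$ satisfies
\[
\#\bigl(\Per(f_b)\cap\Per(g_b)\bigr)\le D
\qquad\text{or}\qquad
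f_b^N=g_b^M\ \text{ for an integer } M\neq0 .
\]
The second alternative holds for only finitely many $b$, unless $f^N=g^M$ identically
for one integer $M\ne0$. If $\deg f_b$ and $\deg g_b$ are constant, then $|M|$ does not
depend on $b$.
\end{bigthm}

\begin{bigthm}\label{thmB}
Let $f$ and $g$ be independent families over $B$ such that
$\{b\in B(\C): |\Jac f_b|=|\Jac g_b|=1\}$ is discrete. There is a constant $D$ such that
$\#(\Per(f_b)\cap\Per(g_b))\le D$ for all $b\in B(\C)$ outside a finite subset of
$B(\Qb)$.
\end{bigthm}

\begin{rmk}
(1) As in \cite{AZ}, the bound extends to points of small canonical height
(Theorem~\ref{thm:small}).

(2) In \cite{AZ} the integer $M$ is said to be positive and independent of $b$. The
small correction made above is necessary. The pair $g=f^{-1}$ requires $M<0$. Next, let
$f$ be the constant family $(y,y^2-x/2)$, and let $k_b$ be automorphisms of degree at
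most $2$, depending algebraically on $b$, with $k_0=f$ and $k_1=\mathrm{id}$. Then
$g_b=f\circ k_b$ is regular on a Zariski open set containing $0$ and $1$, and one needs
$M=N/2$ at $b=0$ but $M=N$ at $b=1$.
\end{rmk}

\subsection{Background and strategy}
For a single pair of complex automorphisms, one of them dissipative, finiteness is due
to Dujardin and Favre \cite{DF}. Uniform bounds were first found in dimension one: by
DeMarco, Krieger and Ye for quadratic polynomials \cite{DKY}, by Mavraki and Schmidt
along curves of pairs of rational maps \cite{MS}, and by DeMarco and Mavraki on a Zariski
open set of pairs \cite{DM}. Since \cite{AZ} appeared, Gong and Yap have treated all
pairs of polynomials in one variable \cite{GY}, and Gauthier and Zhang have classified
the curves that contain infinitely many periodic points of a H\'enon map \cite{GZ}. We do
not use these two preprints.

The proof in \cite{AZ} follows the method of \cite{MS,DM}. It attaches to $f$ and $g$
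adelic line bundles in the sense of Yuan and Zhang \cite{YZ}. It proves non-degeneracy
statements for them, using intersection theory, non-archimedean equilibrium measures and
Siu's inequality. It then applies the equidistribution theorem of \cite{YZ} on a fibre
product and on two kinds of subvarieties of it.

We replace these steps by linear algebra. Let $Y$ be the plane or a plane curve. The
polynomials of degree at most $n$ on $Y$ have a basis made of short products of
coordinates of iterates of $f$. We expand in this basis some polynomials built from an
iterate of $g$, and look at the maximal minors of the resulting matrix. They are large at
any absolute value for which the Green function of $g$ exceeds that of $f$ somewhere on
$Y$ (Proposition~\ref{prop:minors}). They cannot be large if $Y$ contains many common
periodic points. For parameters of bounded height this is the product formula, and for
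parameters of large height it follows from Riemann--Roch on the base curve. So the Green
functions are comparable on $Y$.

We then conclude with three published results, Theorems~\ref{thm:lamy}, \ref{thm:DF}
and~\ref{thm:GV}. None of them involves arithmetic heights or uniformity in a parameter.
All three also underlie \cite{AZ}, the second one through its consequence for the
Jacobian.

Several ideas are borrowed. Determinants in bases built from iterates appear in the work
of Baker \cite{Ba} and Looper \cite{Lo}, and Lemma~\ref{lem:basis} is a variant of their
construction. Proposition~\ref{prop:minors} is close in spirit to the comparison of
transfinite diameters by Bloom and Calvi \cite{BC}. Large and bounded heights are treated
separately in \cite{DKY}, and our Riemann--Roch step plays the role of the height
inequality of \cite{DGH}. Masser and Zannier \cite{MZ} use bounded height, as we do, to
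keep Galois conjugates away from bad parameters. Lemma~\ref{lem:curve}(2) extends
\cite[Proposition~7.1]{DF}.

\section{Green functions and canonical heights}

All fields have characteristic zero. Let $f$ be regular of degree $d$. Choose linear
coordinates $(x_f,y_f)$ in which $p_+=[1:0:0]$ and $p_-=[0:1:0]$. In these coordinates
\begin{equation}\label{eq:form}
f=(P_1,\ c_+y_f^d+P_2),\qquad f^{-1}=(c_-x_f^d+P_3,\ P_4),\qquad
c_\pm\neq0,\quad \deg P_i<d .
\end{equation}
The leading form of $y_f\circ f^N$ is therefore a nonzero multiple of $y_f^{d^N}$. We put
$y_{f^{-1}}=x_f$. Over an algebraically closed field, $f$ has finitely many points of
each period \cite{FM}, and infinitely many periodic points in all \cite{BLS}.

\subsection{Over a valued field}
Let $\Omega$ be an algebraically closed field, complete for a nontrivial absolute value,
and write $\|\cdot\|$ for the maximum norm. The Green functions are
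\[
G_f^\pm=\lim_{N\to\infty}d^{-N}\log^+\|f^{\pm N}\|,\qquad G_f=\max(G_f^+,G_f^-).
\]
The limits are uniform on bounded sets, continuous, and independent of the affine
coordinates, and $G_f^\pm\circ f=d^{\pm1}G_f^\pm$. Over $\C$, the function $G_f^\pm$ is
pluriharmonic where it is positive. See \cite{BS,Ka} or \cite[\S1]{DF}.

Let $H\ge1$ bound the absolute values of $1/c_\pm$ and of the coefficients of the $P_i$.
Put $R=2d^2H^2$ if $\Omega=\C$, and $R=H^2$ if $\Omega$ is non-archimedean. By
\eqref{eq:form}, $f$ maps the region $\{|y_f|\ge|x_f|,\ |y_f|>R\}$ into itself, and
$|y_f\circ f|/R\ge(|y_f|/R)^d$ there. The symmetric statement holds for $f^{-1}$. Hence
\begin{equation}\label{eq:escape}
\log^+\max(|x_f|,|y_f|)\le G_f+\log R .
\end{equation}
Similarly $f$ maps $\{|x_f|\le\max(|y_f|,R')\}$ into itself for every $R'\ge R$, so
\begin{equation}\label{eq:conv}
d^{-N}\log^+|y_f\circ f^N|\longrightarrow G_f^+\qquad\text{uniformly on bounded sets.}
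\end{equation}

We need two results over $\C$.

\begin{thm}[{Lamy \cite{La}, Dujardin--Favre \cite[\S6]{DF}}]\label{thm:lamy}
Two regular automorphisms $f,g$ of $\C^2$ with $G_f=G_g$ share an iterate.
\end{thm}

Let $\chi^s<0<\chi^u$ be the Lyapunov exponents of the equilibrium measure of $f$; their
sum is $\log|\Jac f|$. For an irreducible algebraic curve $C\subset\C^2$, let
$\mu_C^\pm$ be the Laplacian of $G_f^\pm$ on the smooth locus of $C$. These are nonzero
positive measures.

\begin{thm}[{Dujardin--Favre \cite[\S3]{DF}}]\label{thm:DF}
For $\mu_C^+$-almost every $p\in C$,
\[
\liminf_{\rho\to0}\frac{1}{\log\rho}\,
\log\sup\bigl\{G_f^+(q): q\in C,\ \|q-p\|\le\rho\bigr\}=\frac{\log d}{\chi^u}.
\]
The same holds for $\mu_C^-$ and $G_f^-$, with $-\chi^s$ in place of $\chi^u$.
\end{thm}

\begin{cor}\label{cor:jac}
If $\kappa^{-1}G_f^+\le G_f^-\le\kappa G_f^+$ on $C$ for some $\kappa\ge1$, then
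$|\Jac f|=1$.
\end{cor}

\begin{proof}
On the smooth locus of $C$, the continuous function $\kappa G_f^--G_f^+$ is nonnegative,
and it is harmonic where it is positive. So it is subharmonic, that is,
$\mu_C^+\le\kappa\mu_C^-$. Both formulas of Theorem~\ref{thm:DF} therefore hold at some
point $p$. Their left sides are equal by hypothesis, so $\chi^u+\chi^s=0$.
\end{proof}

\subsection{In a family}\label{ss:family}
Let $f,g$ be families over $B$. After removing finitely many algebraic points, we may
assume that $B$ is smooth and affine, and that the normal forms \eqref{eq:form} of $f$
and $g$ hold over $\OO(B)$, with the $c_\pm$ and the changes of coordinates invertible.
Fix a finite morphism $t\colon B\to\A^1$ and let $h(b)$ be the Weil height of $t(b)$. We
shall also allow $B$ to be a point, with $t=0$.

Below, $v$ runs over the places of a number field containing the data, and $n_v$ are the
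weights that define the absolute Weil height. We write $O_v(1)$ for a constant that
depends only on the place of $\Q$ under $v$ and is zero for almost all such places.

A regular function $\xi$ on $B$ is integral over $\Qb[t]$, so
$\log^+|\xi(b)|_v\le c_\xi\log^+|t(b)|_v+O_v(1)$. This bounds $\log R$ in
\eqref{eq:escape}. Applying \eqref{eq:escape} along an orbit, we find an integer $c\ge1$
and functions $\lambda_v(b)=c\log^+|t(b)|_v+O_v(1)\ge0$ such that
\begin{equation}\label{eq:letter}
\log^+\bigl\|(x,y,y_\phi)\bigl(\phi_b^N(z)\bigr)\bigr\|_v
\le(\deg\phi)^N\,G_v(b,z)+\lambda_v(b)
\end{equation}
for all $\phi\in\{f^{\pm1},g^{\pm1}\}$, $N\ge0$ and $(b,z)\in(B\times\A^2)(\Qb)$. Here
$G_v(b,z)=\max(G_{f_b,v}(z),G_{g_b,v}(z))$.

The canonical height $\hh_{f_b}=\sum_vn_v(G^+_{f_b,v}+G^-_{f_b,v})$ vanishes on
$\Per(f_b)$. We put
\[
\hh_b(z)=\hh_{f_b}(z)+\hh_{g_b}(z),\qquad\text{so that}\qquad
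\sum_vn_vG_v(b,z)\le\hh_b(z).
\]

\subsection{Over a function field}
Let $B$ be a curve, $\overline B$ its smooth completion over $\Qb$, and $F=\Qb(B)$. Each
$\beta\in\overline B(\Qb)$ gives an absolute value $e^{-\ord_\beta}$ on $F$, and a
complete algebraically closed extension $\Omega_\beta$. View $f$ as an automorphism over
$F$. Let $Z_f\subset\A^2(\overline F)$ be the set of points of geometric canonical height
zero, that is, those at which $G_f$ vanishes for every $\beta$ and every $F$-embedding
$\overline F\to\Omega_\beta$.

The set $Z_f$ is $f$-invariant, contains $\Per(f)$, and is unchanged by finite extensions
of $F$. If $f$ has coefficients in $\Qb$, then $Z_f=\A^2(\Qb)$, by \eqref{eq:escape} with
$R=1$. One calls $f$ \emph{isotrivial} if an affine map over $\overline F$ conjugates it
to such an automorphism.

\begin{thm}[Gauthier--Vigny \cite{GV}]\label{thm:GV}
If $f$ is not isotrivial, then $Z_f$ has finitely many points over each finite extension
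of $F$. In particular $Z_f=\Per(f)$.
\end{thm}

\subsection{Iterates of a curve}

\begin{lem}\label{lem:curve}
Let $f$ be regular and let $C=\{Q=0\}\subset\A^2$ be an irreducible curve, both over an
algebraically closed field. Let $a$ be an integer with $2^a>\deg C$.
\begin{enumerate}
\item The closure of $f^a(C)$ in $\PP^2$ misses $p_+$, and that of $f^{-a}(C)$ misses
$p_-$.
\item The set $\bigcup_{j\ge 2a+2}C\cap f^{-j}(C)$ is infinite.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For a branch $\gamma$ at infinity of a curve, let $|\gamma|\ge1$ be its intersection
number with the line at infinity. By \eqref{eq:form}, if $\gamma$ is not centred at
$p_\pm$, then $f^{\pm1}(\gamma)$ is centred at $p_\mp$ and $|f^{\pm1}(\gamma)|=d|\gamma|$.
So if $\gamma$ is a branch of $C$ and $f^{\pm a}(\gamma)$ is centred at $p_\pm$, then
$\deg C\ge|\gamma|\ge d^a$, which is false.

(2) It follows that $f^{a+1}(C)$ meets the line at infinity only at $p_-$, and that
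$f^{-i}(C)$, for $i>a$, meets it only at $p_+$ and has degree at least $d^{i-a}$. Put
$Q_i=Q\circ f^{(2a+2)i}$. By B\'ezout's theorem, the ideal $(Q,Q_i)$ has finite colength
for $i\ge1$, and this colength tends to infinity with $i$. It is the sum of the orders of
$Q_i$ on the branches of $C$ at points of $\A^2$.

Suppose that the set in (2) is finite, and that $C$ has $s$ branches at its points. Each
$Q_i$ then vanishes on one of these branches to an order that tends to infinity. Among
any $s+1$ consecutive indices, two indices $i<i'$ use the same branch $\gamma$. The ideal
$(Q_i,Q_{i'})$ has the same colength as $(Q,Q_{i'-i})$, hence at most some constant $k$.
Locally at the centre of $\gamma$, it therefore contains the $k$-th power of the maximal
ideal. So $Q_i$ or $Q_{i'}$ has order at most $k\deg C$ on $\gamma$, a contradiction.
\end{proof}

\section{A matrix and an inequality}\label{sec:matrix}

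Let $f,g$ be regular automorphisms over a field $L$. Let $Y$ be either $\A^2_L$ or a
geometrically irreducible curve $\{Q=0\}$ in it. Put
\[
\Phi=\{f\}\ \text{ if the closure of $Y$ misses $p_+(f)$},\qquad
\Phi=\{f,f^{-1}\}\ \text{ otherwise.}
\]
Given an embedding $L\to\Omega$, we say that the triple $(f,g,Y)$ is \emph{dominated} if
\[
G_g^+\le G_\Phi:=\max_{\phi\in\Phi}G_\phi^+\qquad\text{on }Y(\Omega).
\]

\begin{rmk}\label{rmk:triples}
We shall deduce domination from the presence on $Y$ of many points of small height for
both $f$ and $g$. Such a hypothesis passes to the triples $(\phi,\psi,Y)$ with
$\phi,\psi\in\{f^{\pm1},g^{\pm1}\}$. If $Y$ is a curve, fix $a$ with $2^a>\deg Y$. The
hypothesis also passes to $(\phi,\phi^{-1},\phi^a(Y))$, since
$\hh_\phi\circ\phi^a\le(\deg\phi)^a\,\hh_\phi$. By Lemma~\ref{lem:curve}(1), domination
of this last triple means that $G_\phi^-\le G_\phi^+$ on $\phi^a(Y)$. When all these
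triples are dominated, we therefore have on $Y(\Omega)$
\begin{gather}
G_f=G_g,\label{eq:equal}\\
d^{-2a}G_f^+\le G_f^-\le d^{2a}G_f^+\quad\text{if $Y$ is a curve},\label{eq:compare}
\end{gather}
as well as the analogue of \eqref{eq:compare} for $g$.
\end{rmk}

Let $n$ be a large integer. For $\phi\in\Phi\cup\{g\}$, put $w_\phi=y_\phi\circ\phi^N$,
where $N$ is the largest integer with $(\deg\phi)^N\le\sqrt n$. Thus
$\sqrt n/\deg\phi<\deg w_\phi\le\sqrt n$. A \emph{word} is a product $P$ of
\emph{letters} $x$, $y$, $w_\phi$, and its \emph{length} $|P|$ is the number of factors.
Short words are small at points of small height: in the setting of \S\ref{ss:family},
inequality \eqref{eq:letter} gives
\begin{equation}\label{eq:word}
\log|P(b,z)|_v\le n\,G_v(b,z)+|P|\,\lambda_v(b)\qquad\text{if }\deg P\le n .
\end{equation}

Let $V_n\subset L[Y]$ be the image of the space of polynomials of degree at most $n$, and
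let $r=\dim V_n=O(n^{\dim Y})$.

\begin{lem}\label{lem:basis}
The space $V_n$ has a basis $e_1,\dots,e_r$ of words of degree at most $n$ in $x$, $y$
and the $w_\phi$ with $\phi\in\Phi$, each containing at most $2\sqrt n$ letters $x,y$. In
particular $|e_j|=O(\sqrt n)$.
\end{lem}

\begin{proof}
Consider the pair $(w_f,Q)$ if $\Phi=\{f\}$, and the pair $(w_f,w_{f^{-1}})$ otherwise.
Its two leading forms are coprime binary forms of degree at most $\sqrt n$, so the ideal
they generate contains every form of degree at least $2\sqrt n$. Hence a polynomial of
degree $k\ge2\sqrt n$ agrees on $Y$ with $\sum_{\phi\in\Phi}w_\phi P_\phi+P'$, where
$\deg P_\phi\le k-\deg w_\phi$ and $\deg P'<k$. By induction on $k$, every polynomial of
degree at most $k$ is on $Y$ a combination of words of degree at most $k$ with at most
$2\sqrt n$ letters $x,y$. Take $k=n$ and extract a basis.
\end{proof}

Put $\ell=\lfloor n/\log n\rfloor$ and $m=\ell^{\dim Y}$. If $Y=\A^2$, let
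$q_1,\dots,q_m$ be the monomials $x^iy^j$ with $0\le i,j<\ell$. If $Y$ is a curve, name
the coordinates so that $x$ is not constant on $Y$, and let $q_1,\dots,q_m$ be
$1,x,\dots,x^{\ell-1}$. Let $u$ be the largest power of $w_g$ of degree at most
$n-2\ell$, so that $\deg u\sim n$. In $V_n$ we can write
\begin{equation}\label{eq:matrix}
uq_k=\sum_{j=1}^r\theta_{kj}\,e_j\qquad(1\le k\le m),\qquad\theta_{kj}\in L .
\end{equation}
We denote by $\Delta_n$ the vector of $m\times m$ minors of the matrix $(\theta_{kj})$.

Let $\mathcal P$ be the list of the $r+m$ words $e_j$ and $uq_k$, and let $\Lambda$ be
the sum of their lengths. Since $r=O(m\log^2n)$, we have
\begin{equation}\label{eq:sizes}
\Lambda=O(r\sqrt n+m\ell)=o(mn),\qquad r\log r=o(mn).
\end{equation}

\begin{prop}\label{prop:minors}
Suppose that $\Omega=\C$, or that the absolute value of $\Omega$ is trivial on $\Q$. If
$(f,g,Y)$ is not dominated, then
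\[
\liminf_{n\to\infty}\frac{\log\|\Delta_n\|}{mn}>0 .
\]
\end{prop}

\begin{proof}
There are a point $(x_0,y_0)\in Y(\Omega)$, a bounded neighbourhood $U$ of it in
$Y(\Omega)$, and real numbers $\alpha,\alpha'$ with
$\sup_UG_\Phi<\alpha<\alpha'<\inf_UG_g^+$. By \eqref{eq:conv} and Lemma~\ref{lem:basis},
for large $n$ we have
\[
|e_j|\le\exp(\alpha n)\quad\text{and}\quad|u|\ge\exp(\alpha'n)\qquad\text{on }U.
\]

Fix $\rho\in\Omega^*$ with $|\rho|<1$ small, independently of $n$, and let
$\omega,\omega'$ run over the $\ell$-th roots of unity. If $Y=\A^2$, let
$\zeta_1,\dots,\zeta_m\in U$ be the points $(x_0+\rho\omega,y_0+\rho\omega')$. If $Y$ is
a curve, let them be points of $U$ with abscissas $x_0+\rho\omega$; these exist by
continuity of the roots of $Q(x,\cdot)$. The matrix $(q_k(\zeta_i))$ is a Vandermonde
matrix or a Kronecker product of two. Each Vandermonde determinant has absolute value
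$|\rho|^{\ell(\ell-1)/2}|\ell|^{\ell/2}$, and $|\ell|\ge1$. So in both cases
$|\det(q_k(\zeta_i))|\ge|\rho|^{m\ell}$.

Evaluate \eqref{eq:matrix} at the $\zeta_i$ and apply the Cauchy--Binet formula:
\[
\exp(\alpha'mn)\,|\rho|^{m\ell}\le\bigl|\det\bigl(u(\zeta_i)q_k(\zeta_i)\bigr)\bigr|
\le\binom rm\,m!\,\exp(\alpha mn)\,\|\Delta_n\| .
\]
Since $\binom rm m!\le r^m$, this gives $\log\|\Delta_n\|\ge(\alpha'-\alpha-o(1))\,mn$.
\end{proof}

\section{Points of small height}

We keep the setting of \S\ref{ss:family}. A complex point of an irreducible variety over
$\Qb$ is \emph{generic} if it lies on no proper closed subvariety defined over $\Qb$. A
sequence of algebraic points is \emph{generic} if each such subvariety contains only
finitely many of its terms. Throughout this section we assume:
\begin{itemize}
\item[(H)] $f$ and $g$ are independent, and no generic $b\in B(\C)$ satisfies
$|\Jac f_b|=|\Jac g_b|=1$.
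\end{itemize}

\subsection{Parameters of bounded height}

\begin{prop}\label{prop:bounded}
Let $B$ be a curve or a point, and let $(b_i)$ be a generic sequence in $B(\Qb)$ of
bounded height. There are no finite sets $S_i\subset\A^2(\Qb)$ with $\#S_i\to\infty$ and
$\max_{S_i}\hh_{b_i}\to0$.
\end{prop}

\begin{proof}
Suppose that such sets exist. Their points have bounded Weil height, by
\eqref{eq:letter}. After passing to a subsequence and shrinking the $S_i$, we are in one
of two cases.
\begin{itemize}
\item[(i)] The least degree of a curve containing $S_i$ tends to infinity. Put
$\tau_i=b_i$.
\item[(ii)] Each $S_i$ lies on an irreducible curve $\{Q_i=0\}$ of a fixed degree $s$.
Any $s^2+1$ points of $S_i$ determine $Q_i$ up to a scalar, so by Cramer's rule we may
choose its coefficients of bounded height. Put $\tau_i=(b_i,Q_i)$.
\end{itemize}
Passing to a further subsequence and enlarging $K$, we may assume that $(\tau_i)$ is a
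generic sequence in a geometrically irreducible affine variety $T$ over $K$, which
dominates $B$. We apply Section~\ref{sec:matrix} over $L=K(T)$. We take $Y=\A^2$ in case
(i). In case (ii), $Y$ is the generic member of the family of curves parametrized by $T$.

\emph{Step 1: a limit measure.} Let $\nu_i$ be the uniform probability measure on the
conjugates of $\tau_i$ over $K$. For a tuple $\xi$ of elements of $L$ defined at
$\tau_i$, the definition of the Weil height gives
\begin{equation}\label{eq:arch}
\int\log^+\|\xi\|\,d\nu_i\le[K:\Q]\;h\bigl([1:\xi(\tau_i)]\bigr).
\end{equation}
For fixed $\xi$, the right side is bounded as $i\to\infty$. Taking for $\xi$ the
coordinates on $T$, we see that the $\nu_i$ are tight. So we may assume that they
converge weakly to a probability measure $\nu$ on $T(\C)$. Taking for $\xi$ the inverse
of a nonzero regular function, we see that $\nu$ gives no mass to its zero set. Thus
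$\nu$-almost every $\tau$ is generic, and defines an embedding $L\to\C$.

\emph{Step 2: the triple $(f,g,Y)$ is dominated for $\nu$-almost every $\tau$.} Fix $n$.
For large $i$, the relations \eqref{eq:matrix} specialize at $\tau_i$, and the $e_j$
remain linearly independent on $Y_{\tau_i}$. They are then independent on $S_i$ for large
$i$, by definition in case (i) and by B\'ezout's theorem in case (ii). Choose
$z_1,\dots,z_r\in S_i$ with $\delta=\det(e_j(z_k))\neq0$.

Consider the $(r+m)\times r$ matrix of the values of the words $P\in\mathcal P$ at these
points. By \eqref{eq:matrix}, the number $\delta$ and the entries of
$\delta\,\Delta_n(\tau_i)$ are, up to sign, $r\times r$ minors of it. We bound these
minors at each place by \eqref{eq:word}, and remove $\delta$ by the product formula:
\[
h\bigl([1:\Delta_n(\tau_i)]\bigr)\le
n\sum_{k=1}^r\hh_{b_i}(z_k)+\Lambda\sum_vn_v\lambda_v(b_i)+\log r! .
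\]
As $i\to\infty$ the first term tends to $0$, and $\sum_vn_v\lambda_v(b_i)$ is bounded
independently of $i$ and $n$. By \eqref{eq:arch}, lower semicontinuity and
\eqref{eq:sizes}, we get
\[
\int\log^+\|\Delta_n\|\,d\nu=o(mn).
\]
By Fatou's lemma, $\liminf_n(mn)^{-1}\log^+\|\Delta_n(\tau)\|=0$ for $\nu$-almost every
$\tau$. Proposition~\ref{prop:minors} now gives the claim.

\emph{Step 3: conclusion.} Step 2 applies, with the same $\nu$, to each of the finitely
many triples of Remark~\ref{rmk:triples}. Choose a generic $\tau$ at which they are all
dominated. Its image $b\in B(\C)$ is generic. In case (i), \eqref{eq:equal} and
Theorem~\ref{thm:lamy} show that $f_b$ and $g_b$ share an iterate, and hence so do $f$
and $g$. In case (ii), \eqref{eq:compare} and Corollary~\ref{cor:jac} give
$|\Jac f_b|=|\Jac g_b|=1$. Both conclusions contradict (H).
\end{proof}

In the rest of this section, $B$ is a curve.

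\begin{cor}\label{cor:generic}
The following statement is false:
\begin{itemize}
\item[$(*)$] for every $j\ge1$, all but finitely many $b\in B(\Qb)$ admit at least $j$
points $z\in\A^2(\Qb)$ with $\hh_b(z)\le1/j$.
\end{itemize}
In particular, $f$ and $g$ have finitely many common periodic points in
$\A^2(\overline F)$.
\end{cor}

\begin{proof}
There are infinitely many $b$ for which $t(b)$ is a root of unity, so $(*)$ contradicts
Proposition~\ref{prop:bounded}. Infinitely many common periodic points over $\overline F$
would give $(*)$ by specialization.
\end{proof}

\subsection{Parameters of large height}

\begin{prop}\label{prop:large}
Let $\Sigma_j=\{(b,z)\in(B\times\A^2)(\Qb): h(b)\ge j,\ \hh_b(z)\le1/j\}$. For large $j$,
every irreducible component of the Zariski closure of $\Sigma_j$ is a curve dominating
$B$.
\end{prop}

\begin{proof}
The closures decrease with $j$, so they stabilize. Let $W$ be a component of the limit.
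Then $\Sigma_j\cap W$ is dense in $W$ for every $j$, and so $W$ dominates $B$. Suppose
that $\dim W\ge2$. We shall prove $(*)$, which is a contradiction. The statement $(*)$ is
insensitive to finite covers of $B$ and to simultaneous affine conjugacies over $F$.
Replacing $B$ by a finite cover and $W$ by a component of its preimage, we may thus
assume that the generic fibre $Y$ of $W$ is geometrically irreducible. We apply
Section~\ref{sec:matrix} over $L=F$.

\emph{Step 1: the triple $(f,g,Y)$ is dominated over every $\Omega_\beta$.} Suppose that
this fails at $\beta$. Let $E$ be the polar divisor of $t$ on $\overline B$, and let $c$
be as in \S\ref{ss:family}. Inside the constant sheaf $V_n$, consider the vector bundle
of rank $r$
\[
\VV=\sum_{P\in\mathcal P}\OO_{\overline B}(-c|P|E)\cdot P .
\]
Let $\delta$ be an entry of $\Delta_n$, and let $\eta=e_1\wedge\dots\wedge e_r$. Both
$\eta$ and $\pm\delta\eta$ are exterior products of $r$ members of $\mathcal P$. So
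$\det\VV$ contains $\OO(-c\Lambda E)\cdot(\OO+\OO\delta)\,\eta$. The degree of
$\OO+\OO\delta$ is the number of poles of $\delta$, with multiplicity, whence
\[
\deg\VV\ge\log\|\Delta_n\|_\beta-c\Lambda\deg E .
\]
By Proposition~\ref{prop:minors} and \eqref{eq:sizes}, $\deg\VV/r\to\infty$ as
$n\to\infty$. By Riemann--Roch, we may fix $n$ such that $\VV(-E)$ has a nonzero global
section $A\in V_n$.

Restricting $A$ to the affine open sets $\{t\neq\infty\}$ and $\{t\neq0\}$ of
$\overline B$, we get two expressions
\[
A=\sum_{P\in\mathcal P}\xi_P\,P=\sum_{P\in\mathcal P}\xi_P'\,t^{-1-c|P|}\,P,
\]
with $\xi_P$ integral over $\Qb[t]$ and $\xi_P'$ integral over $\Qb[1/t]$. In particular
$A$ is a nonzero regular function on $W$. Let $(b,z)\in W(\Qb)$. Use the first expression
if $|t(b)|_v\le1$, and the second one otherwise. By \eqref{eq:word},
\[
\log|A(b,z)|_v\le n\,G_v(b,z)-\log^+|t(b)|_v+O_v(1).
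\]
If $A(b,z)\ne0$, the product formula gives $h(b)\le n\,\hh_b(z)+O(1)$. So $A$ vanishes on
$\Sigma_j\cap W$ for large $j$, which contradicts the density of this set.

\emph{Step 2: points of geometric height zero.} Step 1 applies to all the triples of
Remark~\ref{rmk:triples}, so \eqref{eq:equal} and \eqref{eq:compare} hold over every
$\Omega_\beta$. By \eqref{eq:equal}, the sets $Z_f$ and $Z_g$ meet $Y(\overline F)$ in
the same set $Z$. We claim that $Z$ is infinite. If $Y=\A^2$, it contains $\Per(f)$. If
$Y$ is a curve, let $z\in Y\cap f^{-j}(Y)$ with $j\ge2a+2$. At every place,
\eqref{eq:compare} gives
\[
d^jG_f^+(z)=G_f^+(f^jz)\le d^{2a}G_f^-(f^jz)=d^{2a-j}G_f^-(z)\le d^{4a-j}G_f^+(z).
\]
Hence $G_f^+(z)=G_f^-(z)=0$ and $z\in Z$. The claim follows from
Lemma~\ref{lem:curve}(2).

\emph{Step 3: conclusion.} If neither $f$ nor $g$ is isotrivial, then $Z$ consists of
common periodic points by Theorem~\ref{thm:GV}, and $(*)$ follows by specialization.

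Otherwise, by symmetry and after a finite cover and a conjugacy, we may assume that $f$
has coefficients in $\Qb$. Then $Z=Y\cap\A^2(\Qb)$, and this set is Zariski dense in $Y$.
So $Y$ is defined over $\Qb$ and $W=B\times Y$. Since $Z_g$ contains infinitely many
$F$-points, Theorem~\ref{thm:GV} shows that $g$ is isotrivial too. After a further cover,
write $g=\sigma^{-1}g_0\,\sigma$, with $\sigma$ affine and $g_0$ defined over $\Qb$. Then
$\sigma(Z)\subset Z_{g_0}=\A^2(\Qb)$. So $\sigma_b(z)$ is independent of $b$ for $z\in Z$,
that is, for all $z\in Y(\Qb)$. The same is then true of
$\hh_b(z)=\hh_f(z)+\hh_{g_0}(\sigma_b(z))$. As each $\Sigma_j$ is dense in $B\times Y$,
this function is at most $1/j$ at infinitely many points of $Y$. This proves $(*)$.
\end{proof}

\section{Proof of Theorems \ref{thmA} and \ref{thmB}}

We begin with the statement for small points, which is \cite[Theorem~5.1]{AZ}.

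\begin{thm}\label{thm:small}
Under the hypotheses of Theorem~\ref{thmB}, there are $\varepsilon>0$ and $D$ such that,
for all but finitely many $b\in B(\Qb)$,
\[
\#\{z\in\A^2(\Qb):\hh_{f_b}(z)+\hh_{g_b}(z)\le\varepsilon\}\le D .
\]
\end{thm}

\begin{proof}
Shrink $B$ as in \S\ref{ss:family}. The set $\{|\Jac f_b|=|\Jac g_b|=1\}$ is a real
algebraic set defined over $\Qb\cap\R$, so its isolated points are algebraic. Since it is
discrete, (H) holds.

If the theorem fails, there are distinct $b_i\in B(\Qb)$ and sets $S_i$ of $i$ points
with $\hh_{b_i}\le1/i$ on $S_i$. Fix $j$ as in Proposition~\ref{prop:large}. The fibres
of $\Sigma_j\to B$ have bounded cardinality, so $h(b_i)<j$ for large $i$. This
contradicts Proposition~\ref{prop:bounded}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
If $b$ is algebraic, the common periodic points of $f_b$ and $g_b$ are algebraic and have
height zero, so Theorem~\ref{thm:small} applies. If $b$ is not algebraic, evaluation at
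$b$ extends to an embedding $\overline F\to\C$. It identifies $\Per(f_b)\cap\Per(g_b)$
with the set of common periodic points of $f$ and $g$ over $\overline F$. That set does
not depend on $b$, and it is finite by Corollary~\ref{cor:generic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The last assertion follows from $(\deg f_b)^N=(\deg g_b)^{|M|}$. The others are clear if
$f$ and $g$ share an iterate, so assume that they are independent. The regular function
$\Jac f$ is bounded on $B(\C)$, hence is a constant of modulus less than $1$.
Theorem~\ref{thmB} gives a bound $D$ outside a finite set $B_0\subset B(\Qb)$.

Let $b\in B_0$. If $f_b$ and $g_b$ are independent, then Proposition~\ref{prop:bounded},
applied over the point $b$ and the field $K(b)$, shows that $\Per(f_b)\cap\Per(g_b)$ is
finite. We increase $D$ to cover these parameters. For each remaining $b\in B_0$, some
$f_b^{N_b}$ with $N_b\ge1$ is a nonzero power of $g_b$. We take for $N$ the product of
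these $N_b$. Finally, a relation $f_b^N=g_b^M$ makes $\Per(f_b)=\Per(g_b)$, an infinite
set, so it can hold only for $b\in B_0$.
\end{proof}

\end{document}
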